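\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\Qa}{\mathbb{Q}(\alpha)}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Binf}{\mathcal{B}_\infty}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{J^{(\alpha)}}
\newcommand{\Jch}{\theta^{(\alpha)}}
\newcommand{\bp}{\bar p}

\title[A short proof of the differential equations for hypermaps]
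{A short proof of the differential equations for the series of hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali proved that the series of hypermaps counted by their full degree
profile, as well as its Jack deformation, solves a family of differential
equations. For general $\alpha$, his argument depends on a difficult formula
of Ben Dali and Do\l{}\k{e}ga for Jack characters.

We give a short proof which starts from the definition of Jack polynomials.
The equations say that a certain operator is a derivation of the algebra of
Jack characters. This operator is a sum of logarithms of Dunkl operators, and
the Leibniz rule comes from a single commutator, equal to $-1$.

The proof covers constellations with any number of colors. Combined with a
known eigenvalue formula, it also gives back the formula of Ben Dali and
Do\l{}\k{e}ga.
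\end{abstract}
\maketitle

\section{Introduction}

\subsection{Hypermaps}
A \textit{hypermap} is a graph cellularly embedded in a closed surface,
together with a proper coloring of its faces by the signs $(+)$ and $(-)$. Its
\textit{profile} consists of three partitions, which list the half-degrees of
the vertices, the degrees of the $(+)$ faces and those of the $(-)$ faces.
Goulden and Jackson \cite{GJ96} used Jack polynomials to build a series with a
parameter $\alpha$ which counts hypermaps by profile, on oriented surfaces
when $\alpha=1$ and on all surfaces when $\alpha=2$.

When one of the three partitions is recorded only through its length, this
series obeys the decomposition equations of Chapuy and Do\l{}\k{e}ga
\cite{CD22}. Equations which retain the whole profile were found by Ben Dali
\cite{BD25a}. The purpose of this paper is to give them an elementary proof.

\subsection{Jack characters and structure coefficients}
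Let $\J_\lambda$ be the Jack polynomial indexed by $\lambda$, written in the
power sums $\bfp=(p_1,p_2,\dots)$; see Section~\ref{sec prelim} for the
notation. Lassalle's \textit{Jack characters} \cite{Las08} are the functions
on partitions given by
\begin{equation}\label{eq Jch}
\Jch_\mu(\lambda):=[p_\mu]\,\J_\lambda(p_1+1,p_2,p_3,\dots).
\end{equation}
This is $0$ if $|\lambda|<|\mu|$, and
$\binom{|\lambda|-|\mu|+m_1(\mu)}{m_1(\mu)}
[p_\mu p_1^{|\lambda|-|\mu|}]\J_\lambda$ otherwise. They form a basis of an
algebra of functions (we reprove this in Proposition~\ref{prop product}), so
that we can write
$$\Jch_\mu\Jch_\nu=\sum_\pi g^\pi_{\mu,\nu}(\alpha)\,\Jch_\pi .$$
With two further alphabets $\bfq$ and $\bfr$, set
$$G^{(\alpha)}(t,\bfp,\bfq,\bfr):=\sum_{\pi,\mu,\nu}
\frac{g^\pi_{\mu,\nu}(\alpha)}{z_\pi\alpha^{\ell(\pi)}}\,
t^{|\mu|+|\nu|-|\pi|}\,p_\pi q_\mu r_\nu .$$
The terms with $|\pi|=|\mu|=|\nu|$ make up the series of Goulden and Jackson.
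For $\alpha\in\{1,2\}$, the whole of $G^{(\alpha)}$ counts hypermaps in which
some faces of degree one are marked \cite[Proposition 1.4]{BD25a}. These two
facts motivate the definition, and we will not use them.

\subsection{Main theorem}
Put $b:=\alpha-1$ and take auxiliary variables $y_0,y_1,\dots$. The operators
of Chapuy and Do\l{}\k{e}ga are built from\footnote{In the arXiv text of
\cite{BD25a}, the sum defining $Y_+$ is printed with $i\geq1$. The term $i=0$
is intended: it is used there in the expressions of $\B_1$ and $\B_2$, and in
the appendix.}
$$Y_+:=\sum_{i\geq0}y_{i+1}\frac{\partial}{\partial y_i},\qquad
\Theta_Y:=\sum_{i\geq1}p_i\frac{\partial}{\partial y_i},$$
$$\Gamma_Y:=\alpha\sum_{i,j\geq1}y_{i+j}
\frac{j\,\partial^2}{\partial y_{i-1}\partial p_j}
+\sum_{i,j\geq1}y_ip_j\frac{\partial}{\partial y_{i+j-1}}
+b\sum_{i\geq1}y_{i+1}\frac{i\,\partial}{\partial y_i}.$$
They act on polynomials in $\bfp$, depend on a variable $u$, and are given by
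$$\B_n(\bfp,u):=\Theta_Y(\Gamma_Y+uY_+)^n\,\frac{y_0}{\alpha},\qquad
\Binf(t,\bfp,u):=\sum_{n\geq1}\frac{t^n}{n}\B_n(\bfp,u).$$
We write $\perp$ for the adjoint with respect to the Jack scalar product.

\begin{thm}[{\cite[Theorem 1.5]{BD25a}}]\label{thm main}
In $\Qa[t,u,\bfp]\llbracket\bfq,\bfr\rrbracket$, we have
\begin{equation}\label{eq main}
\big(\Binf(-t,\bfq,u)+\Binf(-t,\bfr,u)\big)\cdot G^{(\alpha)}
=\Binf^\perp(-t,\bfp,u)\cdot G^{(\alpha)}.
\end{equation}
\end{thm}

We prove it in an equivalent form. Let
$\bp_\mu:=p_\mu/(z_\mu\alpha^{\ell(\mu)})$, and let $\star$ be the
$\Qa[u]$-bilinear product on $\Qa[u,\bfp]$ for which
\begin{equation}\label{eq star}
\bp_\mu\star\bp_\nu=\sum_\pi g^\pi_{\mu,\nu}(\alpha)\,\bp_\pi .
\end{equation}

\begin{thm}\label{thm derivation}
The operator $\D:=\Binf^\perp(-1,\bfp,u)$ is a derivation of the
product~$\star$.
\end{thm}

Here is the reason. In $N$ variables $x_1,\dots,x_N$, and for $u=N$, the
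operator $\D$ becomes $-\frac1\alpha\sum_i\log(1+\T_i)$, where the $\T_i$ are
the Dunkl operators. Its commutator with $\X_i:=x_i(1+\T_i)$ is $-1$. On the
other hand, the power sums $\sum_i\X_i^k$ generate the algebra of
multiplication operators of $\star$. So $\D$ acts on this algebra as
$-\sum_i\partial/\partial\X_i$.

\subsection{Relation to earlier work}
For general $\alpha$, the only previous proof of Theorem~\ref{thm main} that
we know is the one in \cite{BD25a}; the same paper has a combinatorial proof
for $\alpha=1$. The general proof deduces \eqref{eq main} from the following
construction formula.

\begin{thm}[\cite{BDD23}]\label{thm BDD}
If $\lambda=[\lambda_1,\dots,\lambda_s]$ is a partition, then
$$\sum_\mu t^{|\mu|}\Jch_\mu(\lambda)\,p_\mu
=e^{\Binf(-t,\bfp,-\alpha\lambda_1)}\cdots
e^{\Binf(-t,\bfp,-\alpha\lambda_s)}\cdot1 .$$
\end{thm}

The deduction is brief, but Theorem~\ref{thm BDD} takes up most of
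\cite{BDD23}. It relies on the results of \cite{CD22}, on F\'eray's
characterization of Jack characters among shifted symmetric functions, and on
commutation relations proved by long computations with additional catalytic
variables. We use none of this, and no result of \cite{BD25a}. Apart from
basic facts on symmetric functions, our proof of Theorem~\ref{thm main} only
assumes that Jack polynomials form an orthogonal and triangular basis.
Theorem~\ref{thm BDD} then becomes a consequence.

The tools of Sections~\ref{sec prelim} and~\ref{sec operators} are not new,
and we prove what we need about them so that the whole argument can be read
here. Dunkl operators come from \cite{Dun89}. The matrix $\mcL$ below is the
Lax operator of Nazarov and Sklyanin \cite{NS13}, shifted by $u$. The
operators $\T$ and $\E$, and the method of checking identities in $N$
variables, are due to Sergeev and Veselov \cite{SV15}. The operators $\mcH_k$
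are those of Heckman and Polychronakos \cite{Hec91,Pol92}. An identification
with rational Calogero Hamiltonians, in the spirit of Lemma~\ref{lem dual},
appears in the matrix model literature \cite{MM23}. The idea of generating the
algebra of Jack characters with Nazarov--Sklyanin or Heckman--Polychronakos
operators is found in \cite[Section 3]{BDD23} and in \cite{Thi26a,Thi26b}.

The work closest to our key step is \cite{BD25b}. There, Ben Dali conjugates
the Nazarov--Sklyanin operators by $\exp(\partial/\partial p_1)$, and computes
the commutators of their logarithmic generating series with $\Binf$. He also
writes the insertion of a row in a partition as the exponential of a first
order operator. His commutation relations are obtained from
Theorem~\ref{thm BDD}. Our contribution is to observe that a relation of this
kind, Proposition~\ref{prop commutator}, has a direct proof in a few lines,
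and that it is enough for Theorem~\ref{thm main}.

\subsection{Outline of the paper}
Section~\ref{sec prelim} fixes notation and recalls two identities for Dunkl
operators. Section~\ref{sec operators} relates these operators to $\B_n^\perp$
and to Jack polynomials. Theorems~\ref{thm main} and~\ref{thm derivation} are
proved in Section~\ref{sec proof}, together with the version for
constellations. In Section~\ref{sec BDD}, on which nothing else depends, we
recover Theorem~\ref{thm BDD}.

\section{Preliminaries}\label{sec prelim}

\subsection{Partitions}
For a partition $\lambda$, we write $|\lambda|$ for its size, $\ell(\lambda)$
for its number of parts, $m_i(\lambda)$ for the multiplicity of the part $i$,
and $z_\lambda:=\prod_i i^{m_i(\lambda)}m_i(\lambda)!$. The relation
$\mu\leq\lambda$ is the dominance order: $|\mu|=|\lambda|$, and
$\mu_1+\dots+\mu_l\leq\lambda_1+\dots+\lambda_l$ for all $l$.

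\subsection{Symmetric functions}
Let $\K:=\Qa[u]$, and let $\mcP:=\K[p_1,p_2,\dots]$ be the ring of symmetric
functions over $\K$, graded by $\deg p_k=k$ and $\deg u=0$. The products
$p_\lambda$ of power sums and the monomial functions $m_\lambda$ are two bases
of $\mcP$. The \textit{Jack scalar product} is the $\K$-bilinear form with
$\langle p_\lambda,\bp_\mu\rangle=\delta_{\lambda,\mu}$. The adjoint of the
multiplication by $p_k$ is
$$p_k^\perp=\alpha k\frac{\partial}{\partial p_k}.$$
The \textit{Jack polynomials} \cite[Chapter VI, Section 10]{Mac95} form the
basis of $\Qa[\bfp]$ determined by
\begin{equation}\label{eq Jack}
\langle\J_\lambda,\J_\mu\rangle=0\ \text{ for }\lambda\neq\mu,\qquad
\J_\lambda\in\operatorname{Span}\{m_\mu:\mu\leq\lambda\},
\end{equation}
and by the normalization $[p_1^{|\lambda|}]\J_\lambda=1$.

\subsection{Dunkl operators}
Fix $N\geq1$, and let $\sigma_{ij}$ exchange $x_i$ and $x_j$. The
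\textit{Dunkl operators} act on $\Qa[x_1,\dots,x_N]$ by
$$\T_i:=\alpha\frac{\partial}{\partial x_i}
+\sum_{j\neq i}\frac{1}{x_i-x_j}(1-\sigma_{ij}),\qquad 1\leq i\leq N.$$
They lower the degree by one. For distinct $i,j,k$, the definition gives
$\sigma_{ij}\T_i=\T_j\sigma_{ij}$ and $\sigma_{ij}\T_k=\T_k\sigma_{ij}$, as
well as
\begin{equation}\label{eq T x}
[\T_j,x_i]=-\sigma_{ij},\qquad [\T_i,x_i]=\alpha+\sum_{l\neq i}\sigma_{il}.
\end{equation}
The next lemma is classical; its first assertion is from \cite{Dun89}.

\begin{lem}\label{lem Dunkl}
The operators $\T_i$ commute with each other, and for $n\geq1$,
$$\Big[\sum_j\T_j^n,\,x_i\Big]=\alpha n\,\T_i^{n-1}.$$
\end{lem}

\begin{proof}
Let $i\neq j$. The Jacobi identity gives
$$[[\T_i,\T_j],x_k]=[\T_i,[\T_j,x_k]]-[\T_j,[\T_i,x_k]].$$
By \eqref{eq T x}, both terms vanish if $k\notin\{i,j\}$. Otherwise the
right-hand side is $\pm[\T_i+\T_j,\sigma_{ij}]=0$. So $[\T_i,\T_j]$ commutes
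with every $x_k$. As it kills $1$, it is zero.

Next, expand $[\T_j^n,x_i]=\sum_{a+c=n-1}\T_j^a[\T_j,x_i]\T_j^c$ and move the
transpositions to the right. Summing over $j$, we find
$$\alpha n\,\T_i^{n-1}+\sum_{j\neq i}\ \sum_{a+c=n-1}
\big(\T_i^a\T_j^c-\T_j^a\T_i^c\big)\sigma_{ij}.$$
Each inner sum vanishes, because $\T_i$ and $\T_j$ commute.
\end{proof}

\section{Differential operators}\label{sec operators}

\subsection{Dual operators}
For $i,j\geq0$, define an operator on $\mcP$ by
$$\mcL_{i,j}:=\begin{cases}
p_{i-j}^\perp&\text{if }i>j,\\
u+bi&\text{if }i=j,\\
p_{j-i}&\text{if }i<j,
\end{cases}
\qquad\text{so that}\quad\mcL_{i,j}^\perp=\mcL_{j,i}.$$
Let $x$ be a new variable, of degree $1$. We define $\K$-linear maps
$\T:\mcP[x]\to\mcP[x]$ and $\E:\mcP[x]\to\mcP$ by
$$\T(x^jf):=\sum_{i\geq0}x^i\,\mcL_{i+1,j}f,\qquad
\E(x^jf):=\mcL_{0,j}f\qquad(f\in\mcP,\ j\geq0).$$
They are homogeneous, of degrees $-1$ and $0$ respectively. A composition such
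as $\E\T^n$ is always understood as restricted to $\mcP\subset\mcP[x]$.

\begin{lem}\label{lem dual}
For $n\geq1$, we have $\alpha\,\B_n^\perp(\bfp,u)=\E\T^n$.
\end{lem}

\begin{proof}
For $f\in\mcP$, the definitions of $\Gamma_Y$ and $Y_+$ read
$$(\Gamma_Y+uY_+)(y_jf)=\sum_{i\geq0}y_{i+1}\,\mcL_{i,j}f.$$
Indeed, the first sum in $\Gamma_Y$ gives the terms $i>j$, the second one the
terms $i<j$, and the third one together with $uY_+$ the term $i=j$. Moreover
$\Theta_Y(y_{i+1}f)=\mcL_{0,i+1}f$. Hence
$$\alpha\B_n=\sum_{i_1,\dots,i_n\geq0}
\mcL_{0,i_n+1}\,\mcL_{i_n,i_{n-1}+1}\cdots\mcL_{i_2,i_1+1}\,\mcL_{i_1,0}.$$
Taking adjoints, we get
\begin{equation*}
\alpha\B_n^\perp=\sum_{i_1,\dots,i_n\geq0}
\mcL_{0,i_1}\,\mcL_{i_1+1,i_2}\cdots\mcL_{i_{n-1}+1,i_n}\,\mcL_{i_n+1,0}
=\E\T^n.\qedhere
\end{equation*}
\end{proof}

\subsection{Specialization to \texorpdfstring{$N$}{N} variables}
Let $\varphi:\mcP\to\Qa[x_1,\dots,x_N]$ be the $\Qa$-algebra morphism given by
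$u\mapsto N$ and $p_k\mapsto x_1^k+\dots+x_N^k$. We extend it to a morphism
$\varphi_i$ on $\mcP[x]$ by $x\mapsto x_i$.

If $f=\sum_\lambda c_\lambda(u)m_\lambda$ and $N\geq\ell(\lambda)$, then
$c_\lambda(N)$ is the coefficient of $x_1^{\lambda_1}x_2^{\lambda_2}\cdots$ in
$\varphi(f)$. So $c_\lambda=0$ as soon as this coefficient vanishes for all
large $N$. In particular, \textit{an identity in $\mcP$ holds if its image
under $\varphi$ holds for all $N$}.

\begin{lem}[\cite{SV15}]\label{lem spec}
We have $\varphi_i\T=\T_i\varphi_i$. Consequently, for every polynomial $W$ in
two non-commuting variables and every $f\in\mcP$,
\begin{equation}\label{eq spec}
\varphi\big(\E\,W(x,\T)f\big)=\sum_{i=1}^N W(x_i,\T_i)\,\varphi(f).
\end{equation}
\end{lem}

\begin{proof}
Since $\varphi(f)$ is symmetric, the chain rule gives
$$\T_i\big(x_i^m\varphi(f)\big)
=\sum_{k\geq1}x_i^{m+k-1}\varphi(p_k^\perp f)+\T_i(x_i^m)\,\varphi(f).$$
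Here $\T_i(1)=0$, and for $m\geq1$,
\begin{align*}
\T_i(x_i^m)&=\alpha m\,x_i^{m-1}
+\sum_{k=0}^{m-1}x_i^{m-1-k}\sum_{j\neq i}x_j^k\\
&=(N+bm)\,x_i^{m-1}+\sum_{k=1}^{m-1}x_i^{m-1-k}\varphi(p_k).
\end{align*}
Altogether we obtain
$\sum_{l\geq1}x_i^{l-1}\varphi(\mcL_{l,m}f)=\varphi_i\T(x^mf)$.
Equation~\eqref{eq spec} follows, because $\varphi\E=\sum_i\varphi_i$ on
$\mcP[x]$.
\end{proof}

\subsection{Action on Jack polynomials}
For $k\geq0$, set $\mcH_k:=\E\,(x\T)^k$. This operator preserves the degree,
and $\mcH_0$ is the multiplication by $u$. We need to know that it is diagonal
on Jack polynomials, but not what its eigenvalues are.

\begin{lem}\label{lem eigen}
For all $k$ and $\lambda$, there is $\varepsilon_k(\lambda)\in\K$ such that
$$\mcH_k^\perp\J_\lambda=\mcH_k\J_\lambda=\varepsilon_k(\lambda)\J_\lambda.$$
\end{lem}

\begin{proof}
We may assume $k\geq1$. The expression
$$\mcH_k=\sum_{i_1,\dots,i_k\geq1}
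\mcL_{0,i_1}\mcL_{i_1,i_2}\cdots\mcL_{i_k,0}$$
shows that $\mcH_k^\perp=\mcH_k$.

Let $N\geq|\lambda|$. Consider the set of $a\in\mathbb R_{\geq0}^N$ with sum
$|\lambda|$ such that, for each $l$, any $l$ coordinates add up to at most
$\lambda_1+\dots+\lambda_l$. This set is convex and stable under permutations.
The operator $\frac{x_i}{x_i-x_j}(1-\sigma_{ij})$ sends a monomial of exponent
$a$ to a signed sum of monomials whose exponents lie on the segment from $a$
to $\sigma_{ij}a$. Therefore $x_i\T_i$ preserves the span of the monomials
with exponent in this set. By \eqref{eq spec}, applied for all large $N$, the
operator $\mcH_k$ preserves $\operatorname{Span}_\K\{m_\mu:\mu\leq\lambda\}$.

By \eqref{eq Jack} and a dimension count, this space is
$\operatorname{Span}_\K\{\J_\mu:\mu\leq\lambda\}$. So
$\langle\mcH_k\J_\lambda,\J_\mu\rangle=0$ unless $\mu\leq\lambda$. By
self-adjointness, it also vanishes unless $\lambda\leq\mu$. Thus $\mcH_k$ is
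diagonal in the Jack basis.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

The proof consists of two properties of the operators
$$\M_k:=\E\,\big(x(1+\T)\big)^k:\mcP\longrightarrow\mcP,\qquad k\geq0.$$

\subsection{Multiplication operators}
To $f\in\mcP$ we associate the function on partitions
$$f^\#(\lambda):=\big\langle e^{p_1/\alpha}f,\J_\lambda\big\rangle
=\big\langle f,e^{\partial/\partial p_1}\J_\lambda\big\rangle\in\K .$$
Up to normalization, this is the map of \cite{Las08}. By \eqref{eq Jch}, we
have $\bp_\mu^{\,\#}=\Jch_\mu$, and in particular $1^\#=1$. The map is
injective: if $f^\#=0$, then every homogeneous component of $e^{p_1/\alpha}f$
is zero, and so is $f$.

\begin{prop}\label{prop product}
For $f,h\in\mcP$, there is a unique $f\star h\in\mcP$ such that
$(f\star h)^\#=f^\#h^\#$. It has degree at most $\deg f+\deg h$, and
\begin{equation}\label{eq M star}
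\M_k(f\star h)=(\M_kf)\star h\qquad\text{for all }k\geq0.
\end{equation}
Moreover, the elements $\M_{\mu_1}\cdots\M_{\mu_{\ell(\mu)}}\cdot1$, where
$\mu$ runs over all partitions, form a $\K$-basis of $\mcP$.
\end{prop}

\begin{proof}
Being homogeneous, $\T$ and $\E$ extend to formal power series. From
$p_k^\perp e^{p_1/\alpha}=e^{p_1/\alpha}(p_k^\perp+\delta_{k,1})$ we get
$\T e^{p_1/\alpha}=e^{p_1/\alpha}(1+\T)$, and therefore
$\mcH_ke^{p_1/\alpha}=e^{p_1/\alpha}\M_k$. Lemma~\ref{lem eigen} then gives
\begin{equation}\label{eq M sharp}
(\M_kf)^\#=\varepsilon_k\,f^\#.
\end{equation}

Write $\M_\mu:=\M_{\mu_1}\cdots\M_{\mu_{\ell(\mu)}}$. Since $x$ raises the
degree and $x\T$ preserves it, for $k\geq1$ the element $\M_kf$ is $p_kf$ plus
terms of lower degree. So $\M_\mu\cdot1$ is $p_\mu$ plus terms of lower
degree. It follows that the $\M_\mu\cdot1$ with $|\mu|\leq d$ form a basis of
the elements of degree at most $d$.

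For $f=\M_\mu\cdot1$, Equation~\eqref{eq M sharp} shows that we can take
$f\star h=\M_\mu h$. By linearity, $f\star h$ exists for all $f$ and satisfies
the degree bound. Uniqueness comes from the injectivity of $\#$. So does
\eqref{eq M star}, whose two sides have the same image
$\varepsilon_kf^\#h^\#$.
\end{proof}

As $\bp_\mu^{\,\#}=\Jch_\mu$, this is the product \eqref{eq star}. Its
structure coefficients do not involve $u$, since the linearly independent
functions $\Jch_\mu$ do not. They vanish for $|\pi|>|\mu|+|\nu|$, so
$G^{(\alpha)}$ is a well defined element of
$\Qa[t,\bfp]\llbracket\bfq,\bfr\rrbracket$.

\subsection{The commutation relation}
By Lemma~\ref{lem dual},
$$\D=\frac1\alpha\sum_{n\geq1}\frac{(-1)^n}{n}\,\E\T^n .$$
Since $\T$ lowers the degree, this sum is finite on each element of $\mcP$,
and $\D\cdot1=0$.

\begin{prop}\label{prop commutator}
For $k\geq1$, we have $[\D,\M_k]=-k\,\M_{k-1}$.
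\end{prop}

\begin{proof}
On $\Qa[x_1,\dots,x_N]$, consider the operators
$$\D_N:=\frac1\alpha\sum_{n\geq1}\frac{(-1)^n}{n}\sum_j\T_j^n
\qquad\text{and}\qquad\X_i:=x_i(1+\T_i).$$
By Lemma~\ref{lem Dunkl}, $\D_N$ commutes with $\T_i$, and
$$[\D_N,\X_i]=[\D_N,x_i]\,(1+\T_i)
=\sum_{n\geq1}(-1)^n\T_i^{n-1}(1+\T_i)=-1.$$
Hence $\big[\D_N,\sum_i\X_i^k\big]=-k\sum_i\X_i^{k-1}$. By \eqref{eq spec}, we
have $\varphi\D=\D_N\varphi$ and $\varphi\M_l=\sum_i\X_i^l\,\varphi$ for all
$l\geq0$. The desired relation thus holds after applying $\varphi$, for every
$N$, and this proves it.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm derivation}]
Fix $h\in\mcP$. The elements $f$ which satisfy
$$\D(f\star h)=(\D f)\star h+f\star(\D h)$$
form a $\K$-submodule of $\mcP$, and it contains $1$. If it contains $f$, then
for $k\geq1$, Proposition~\ref{prop commutator} and \eqref{eq M star} give
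\begin{align*}
\D\big((\M_kf)\star h\big)
&=(\M_k\D-k\M_{k-1})(f\star h)\\
&=(\M_k\D f-k\M_{k-1}f)\star h+(\M_kf)\star(\D h)\\
&=(\D\M_kf)\star h+(\M_kf)\star(\D h).
\end{align*}
The submodule is therefore stable under the operators $\M_k$. By the last
assertion of Proposition~\ref{prop product}, it is equal to $\mcP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The operator $\B_n$ raises the degree by $n$, and $\B_n^\perp$ lowers it by
$n$. On both sides of \eqref{eq main}, the monomial $p_\pi q_\mu r_\nu$ thus
comes with the factor $t^{|\mu|+|\nu|-|\pi|}$, and we may set $t=1$. Then
$$G^{(\alpha)}=\sum_{\mu,\nu}(\bp_\mu\star\bp_\nu)\,q_\mu r_\nu .$$
The coefficient of $q_\mu$ in $\Binf(-1,\bfq,u)\cdot q_\rho$ is
$\langle p_\rho,\D\bp_\mu\rangle$, by definition of the adjoint. Since
$\sum_\rho\langle p_\rho,f\rangle\bp_\rho=f$, this means that
\begin{equation}\label{eq transfer}
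\Binf(-1,\bfq,u)\cdot\sum_\rho\bp_\rho\,q_\rho=\sum_\mu(\D\bp_\mu)\,q_\mu .
\end{equation}
The same holds with $\bfr$ in place of $\bfq$. The coefficient of
$q_\mu r_\nu$ is therefore
$(\D\bp_\mu)\star\bp_\nu+\bp_\mu\star(\D\bp_\nu)$ on the left-hand side of
\eqref{eq main}, and $\D(\bp_\mu\star\bp_\nu)$ on the right-hand side. These
are equal by Theorem~\ref{thm derivation}.
\end{proof}

\begin{rmq}
Let $\mathcal G$ be the operator $f\mapsto\langle f,G^{(\alpha)}\rangle$, the
scalar product being taken in the alphabet $\bfp$. Pairing \eqref{eq main}
with $f$ yields the operator form of the theorem,
\cite[Theorem 1.6]{BD25a}:
$$\big(\Binf(-t,\bfq,u)+\Binf(-t,\bfr,u)\big)\,\mathcal G
=\mathcal G\,\Binf(-t,\bfp,u).$$
\end{rmq}

\subsection{Generalization to constellations}
For $k\geq1$, the series attached to $k$-constellations in \cite{BD25a} is
$$G^{(\alpha)}_k:=\sum_{\pi,\mu^{(0)},\dots,\mu^{(k)}}
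g^\pi_{\mu^{(0)},\dots,\mu^{(k)}}\,
t^{|\mu^{(0)}|+\dots+|\mu^{(k)}|-|\pi|}\,
\bp_\pi\,q^{(0)}_{\mu^{(0)}}\cdots q^{(k)}_{\mu^{(k)}},$$
where $g^\pi_{\mu^{(0)},\dots,\mu^{(k)}}$ is the coefficient of $\Jch_\pi$ in
$\Jch_{\mu^{(0)}}\cdots\Jch_{\mu^{(k)}}$.

\begin{cor}[{\cite[Theorem 4.4]{BD25a}}]
We have
$$\sum_{i=0}^k\Binf(-t,\bfq^{(i)},u)\cdot G^{(\alpha)}_k
=\Binf^\perp(-t,\bfp,u)\cdot G^{(\alpha)}_k .$$
\end{cor}

\begin{proof}
Set $t=1$ as before, and use \eqref{eq transfer} in each alphabet.
Coefficientwise, the equation is the Leibniz rule for
$\D(\bp_{\mu^{(0)}}\star\dots\star\bp_{\mu^{(k)}})$.
\end{proof}

\section{The construction formula for Jack characters}\label{sec BDD}

We finally reverse the order of \cite{BD25a}, and deduce
Theorem~\ref{thm BDD} from Theorem~\ref{thm derivation} and
Proposition~\ref{prop commutator}. Here we need the value of the eigenvalues,
which we quote from Dunkl and Gorin \cite{DG24}; see also \cite{NS13,Thi26a}.
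In our normalization, for $N\geq\ell(\lambda)$, the eigenvalues
$\varepsilon_k(\lambda)|_{u=N}$ of $\sum_i(x_i\T_i)^k$ on
$\J_\lambda(x_1,\dots,x_N)$ satisfy
$$1-\sum_{k\geq0}\frac{\varepsilon_k(\lambda)|_{u=N}}{w^{k+1}}
=\prod_{i=1}^N\frac{w-N+i-1-\alpha\lambda_i}{w-N+i-\alpha\lambda_i}$$
as series in $1/w$. The factors with $i>\ell(\lambda)$ telescope. Since the
coefficients are then polynomials in $N$, we obtain
\begin{equation}\label{eq R}
R_\lambda(w):=1-\sum_{k\geq0}\frac{\varepsilon_k(\lambda)}{w^{k+1}}
=\frac{w-u+\ell(\lambda)}{w}\prod_{i=1}^{\ell(\lambda)}
\frac{w-u+i-1-\alpha\lambda_i}{w-u+i-\alpha\lambda_i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm BDD}]
By homogeneity we may take $t=1$. Both sides equal $1$ when $\lambda$ is
empty. Otherwise, let $\kappa:=[\lambda_2,\dots,\lambda_s]$. For
$u=-\alpha\lambda_1$, the factor $i=1$ in \eqref{eq R} is $w/(w+1)$, so that
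\begin{equation}\label{eq shift}
R_\lambda(w)=R_\kappa(w+1)\qquad\text{when }u=-\alpha\lambda_1 .
\end{equation}

Set $S(w):=1-\sum_{k\geq0}(\M_k\cdot1)\,w^{-k-1}$. By \eqref{eq M sharp}, the
value of $S(w)^\#$ at a partition $\rho$ is $R_\rho(w)$.
Proposition~\ref{prop commutator} gives $\D S=\partial S/\partial w$, and
hence $e^{\D}S(w)=S(w+1)$. Thus \eqref{eq shift} says that
\begin{equation}\label{eq row}
f^\#(\lambda)=(e^{\D}f)^\#(\kappa)\qquad\text{when }u=-\alpha\lambda_1
\end{equation}
holds for the elements $f=\M_k\cdot1$, which generate the $\K$-algebra
$(\mcP,\star)$. Now $\D$ is a derivation which lowers the degree, so $e^{\D}$
is an automorphism of this algebra. It follows that \eqref{eq row} holds for
every $f$. Taking $f=\bp_\mu$ and passing to the adjoint, we find
$$\sum_\mu\Jch_\mu(\lambda)\,p_\mu
=e^{\Binf(-1,\bfp,-\alpha\lambda_1)}\cdot\sum_\mu\Jch_\mu(\kappa)\,p_\mu .$$
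The theorem follows by induction on $s$.
\end{proof}

\end{document}
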